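\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbB}{\mathbb{B}}
\newcommand{\mbE}{\mathbb{E}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Keel's theorem and nonvanishing]{Keel's base point free theorem and nonvanishing in arbitrary characteristic}
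\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen Keel's base point free theorem and Witaszek's extension of it to mixed characteristic. Semiampleness on the exceptional locus and semiampleness in characteristic zero are both replaced by the existence of one or two sections on subschemes of fibres. In characteristic zero, a line bundle on a proper scheme is semiample as soon as some positive power of it has a non-nilpotent section on each closed subscheme. In positive characteristic one needs a pencil on each connected reduced subscheme of a geometric fibre on which the line bundle is not torsion, and a single section is not enough. The proofs rest on two lifting theorems which do not require bigness.
\end{abstract}

\maketitle

\section{Introduction}

Sections of line bundles are usually constructed by induction: one finds them on a smaller subscheme and then lifts them. For ampleness the induction runs to the end. By the Nakai--Moishezon criterion, it suffices to find, on every subvariety of positive dimension, one non-zero section of a positive power which vanishes somewhere. The purpose of this article is to prove a criterion of the same kind for semiampleness, valid in zero, positive, and mixed characteristic.

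Our starting point is the following theorem, due to Keel over a field of positive characteristic and to Witaszek in general. We write $\mbE(L)$ for the exceptional locus of a nef line bundle $L$, which is swept out by the subvarieties on which $L$ is not big, and we put $X_{\mbQ}=X\times\Spec\mbQ$.

\begin{theorem}[{\cite[Theorem 0.2]{Keel}, \cite[Theorem 1.2]{Wit1}}]\label{thm:KW}
Suppose that $X$ is projective over an excellent scheme $S$ and that $L$ is a nef line bundle on $X$. If $L|_{\mbE(L)}$ and $L|_{X_{\mbQ}}$ are semiample over $S$, then so is $L$.
\end{theorem}

Witaszek later showed that $X$ need only be proper over $S$, and that the hypothesis on $\mbE(L)$ can be replaced by semiampleness on the fibres of positive characteristic (\cite[Theorem 1.2]{Wit2}, extending \cite[Theorem 1.1]{CT}). Two limitations remain. The induction stops at a fibre on which $L$ is nowhere big, and semiampleness on the whole of $X_{\mbQ}$ has to be assumed.

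Our main theorem removes both. For a line bundle $L$ on a scheme $W$, write $\kappa(L|_W)\geq0$ if some positive power of $L$ has a non-nilpotent section on $W$. If $W$ is reduced and proper over an algebraically closed field, write $\kappa(L|_W)\geq 1$ if some positive power has two sections whose ratio takes infinitely many values. Sections are always taken on $W$ itself, and not on its normalisation.

\begin{theorem}\label{thm:main}
Let $X$ be proper over a Noetherian scheme $S$ and let $L$ be a nef line bundle on $X$. For $s\in S$ put $\mbE_s=\mbE(L|_{X_s})$. Then $L$ is semiample over $S$ if and only if the following two conditions hold.
\begin{enumerate}
\item[(a)] Let $s$ be a closed point of $S_{\mbQ}$, and let $W\subseteq X_{\mbQ}$ be a non-empty closed subscheme with support in $\mbE_s$. Then $\kappa(L|_W)\geq 0$.
\item[(b)] Let $s\in S$ have positive residue characteristic, let $K\supseteq k(s)$ be algebraically closed, and let $W\subseteq \mbE_s\otimes_{k(s)}K$ be a non-empty connected reduced closed subscheme. Then $L|_W$ is torsion or $\kappa(L|_W)\geq 1$.
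\end{enumerate}
\end{theorem}

Since $\mbE_s\subseteq\mbE(L)\cap X_s$, the hypotheses of Theorem \ref{thm:KW}, and those of \cite[Theorem 1.2]{Wit2}, imply (a) and (b) at once. We reprove these results rather than use them.

In characteristic zero nefness is not needed, and we obtain the following. Here $\mbB(L)$ is the relative stable base locus.

\begin{theorem}\label{thm:zero}
Let $X$ be proper over a Noetherian $\mbQ$-scheme $S$ and let $L$ be any line bundle on $X$. The following are equivalent.
\begin{enumerate}
\item $L$ is semiample over $S$.
\item $\kappa(L|_W)\geq 0$ for every non-empty closed subscheme $W\subseteq X$ supported in a fibre over a closed point.
\item $L$ is semiample over $S$ on every infinitesimal neighbourhood of $\mbB(L)$.
\item $L$ is semiample on every infinitesimal neighbourhood of every fibre over a closed point.
\end{enumerate}
\end{theorem}

In positive and mixed characteristic the main ingredient is the following lifting theorem, which holds over any Noetherian ring. We denote by $V(\sigma)$ the zero scheme of a section $\sigma$, and by $X_\sigma$ its complement.

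\begin{theorem}\label{thm:lift}
Let $X$ be proper over a Noetherian ring $R$, let $L$ be nef, and let $\sigma\in H^0(X,L^e)$ with $e\geq1$. Assume that $X_\sigma$ is proper over an affine $R$-scheme of finite type. Then there is $k\geq1$ such that, for all $m\geq ke$, every section of $L^m$ on $V(\sigma)$ which extends to $V(\sigma^k)$ extends to $X$. In particular, $\mbB(L)=\mbB(L|_{V(\sigma^k)})$.
\end{theorem}

Keel's argument treats the situation in which $X_\sigma$ is itself affine. Allowing it to be proper over an affine scheme is what lets the induction continue inside the exceptional locus. It also shows that sections lift from the special fibres, whether or not $L$ is semiample there.

\begin{corollary}\label{cor:special}
Let $X$ be proper over a Noetherian ring, and let $L$ be a nef line bundle such that $L|_{X_{\mbQ}}$ is semiample.
\begin{enumerate}
\item For every prime $p$ and every $m\geq1$, each section of $L^m$ on $X_{\mbF_p}$ has a power which extends to $X$.
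\item $\mbB(L)=\bigcup_p\mbB(L|_{E_p})$, where $E_p=\mbE(L|_{X_{\mbF_p}})$.
\end{enumerate}
\end{corollary}

\subsection{Further discussion}

\subsubsection*{Optimality}
One would like nonvanishing, as in (a), to suffice in all characteristics. This is false, as a surface constructed by Totaro \cite{Totaro} shows. Nor can one omit non-reduced subschemes in (a), non-closed points in (b), or reducible subschemes in either condition. See Subsection \ref{ss:examples}. We do not address the variant of Theorem \ref{thm:KW} for line bundles endowed with a map (EWM).

\subsubsection*{Earlier work}
For nef $L$ on a projective scheme over a field, Birkar \cite{Birkar} showed that semiampleness is detected on a thickening of $\mbE(L)$. Ushiro \cite[Theorem 1.2]{Ushiro} proved over any Noetherian base that $\mbB(L)$ can be computed on such a thickening. The reduced locus suffices in positive characteristic by \cite{CMM}, and, when $L|_{X_{\mbQ}}$ is semiample, in mixed characteristic by Stigant \cite{Stigant}. These results are vacuous when $\mbE(L)=X$. Corollary \ref{cor:special}(2) refines Stigant's theorem.

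Theorem \ref{thm:zero}(3) should be compared with the Zariski--Fujita theorem, in which $L$ is assumed to be ample on its base locus (\cite{Zariski}, \cite[Theorem 1.10]{Fujita}, \cite{MB}). Schr\"oer \cite{Schroer} weakened that hypothesis in a different, cohomological, direction. Moving a divisor by trivialising its normal bundle to all orders is a classical idea, see \cite{Ueda, Miyaoka}.

\subsection{The idea of the proof of Theorem \ref{thm:main}}

Consider a minimal subscheme $W$ on which $L$ is not semiample, and a non-nilpotent section $\sigma$ on it. Then $L$ is semiample on every $V(\sigma^k)$. We need to know that the obstructions to lifting sections stop appearing at some finite order.

In characteristic zero this always happens. The obstructions form an increasing chain inside a fixed module, but its terms are submodules only over smaller and smaller rings. These rings have the same residue fields, and that is enough to make the chain stationary. This extends the argument with a finite-dimensional $H^1$ in \cite{Zariski}.

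In characteristic $p$ the residue fields can shrink, and we use Theorem \ref{thm:lift} instead. A pencil on whose generic member $L$ is semiample yields a section to which that theorem applies. To prove Theorem \ref{thm:lift}, we descend $L$ to a compactification of $\Spec H^0(X_\sigma,\mcO)$ and apply Fujita vanishing there. Descent of this type on normal varieties goes back to Kawamata \cite[Proposition 2.1]{Kawamata}, and is also used in \cite{CT}. Here the schemes are arbitrary, and the modifications must be isomorphisms over $X_\sigma$. We achieve this using Riemann--Zariski spaces in the manner of \cite{FK,Temkin}.

\section{Preliminaries}

Unless stated otherwise, $R$ is a Noetherian ring, $X$ is a proper $R$-scheme, and $L$ is a line bundle on $X$. The set $\mbB(L)$ is the common zero locus of all sections of positive powers of $L$. It is empty exactly when $L$ is semiample. Its formation commutes with flat base change, so it is defined over any Noetherian base. In particular, semiampleness is insensitive to extending a base field, and it spreads out from a localisation $\Sigma^{-1}R$ to $R[1/t]$ for some $t\in\Sigma$.

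We call $L$ \emph{nef} if it has non-negative degree on every curve contained in a fibre. Nefness is preserved by base change and pullback, and it descends along proper surjections. A nef $L$ is \emph{big} on an integral closed subscheme $V$ if $(L^d\cdot V_\eta)>0$, where $V_\eta$ is the generic fibre of $V$ over its image in $\Spec R$ and $d=\dim V_\eta$. We define $\mbE(L)$ as the closure, with reduced structure, of the union of those $V$ on which $L$ is not big.

We use two standard theorems.
\begin{itemize}
\item \emph{Fujita vanishing} (\cite[Theorem 1.5]{Keeler}). Let $Z$ be projective over $R$, with $H$ ample and $\mcG$ coherent. There is $l_0$ such that $H^i(Z,\mcG\otimes H^l\otimes N)=0$ for all $i>0$, all $l\geq l_0$, and all nef $N$.
\item \emph{Asymptotic Riemann--Roch} (\cite[VI.2.15]{Kollar}). Let $L$ be nef on a proper scheme over a field, and let $\mcG$ be coherent with support of dimension at most $d$. Then $h^i(\mcG\otimes L^m)=O(m^{d-1})$ for $i>0$, and $h^0(\mcG\otimes L^m)=(L^d\cdot\mcG)m^d/d!+O(m^{d-1})$.
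\end{itemize}

\subsection{Semi-affine sections}

\begin{definition}[cf.\ \cite{GL}]
An $R$-scheme is \emph{semi-affine} if it has a proper $R$-morphism to an affine $R$-scheme of finite type. A section $\sigma$ of a positive power of $L$ is \emph{semi-affine} if $X_\sigma$ is.
\end{definition}

Let $U$ be semi-affine. Then $A=H^0(U,\mcO_U)$ is of finite type over $R$, and the cohomology groups of coherent sheaves on $U$ are finite $A$-modules. By Stein factorisation, $U\to\Spec A$ is proper and surjective with geometrically connected fibres. Closed subschemes of $U$ are again semi-affine.

\begin{lemma}\label{lem:semiaffine}
\begin{enumerate}
\item If $L$ is semiample, then every section of a positive power of $L$ is semi-affine.
\item If $L$ has a non-nilpotent semi-affine section over a localisation $\Sigma^{-1}R$, then it has one over $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A power of $\sigma$, together with generators of the same power of $L$, defines a proper morphism $X\to\mbP^N_R$. The open set $X_\sigma$ is the preimage of a standard affine chart.

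(2) After clearing denominators, the section comes from a section $\sigma$ on $X$. Over $\Sigma^{-1}R$, the scheme $X_\sigma$ has a proper morphism to an affine space. This spreads out to a proper morphism over $R[1/t]$ for some $t\in\Sigma$ (\cite[8.8.2, 8.10.5]{EGA}). Then $t\sigma$ is the required section.
\end{proof}

The next lemma is a form of Kodaira's lemma (cf.\ \cite{Birkar,Ushiro}).

\begin{lemma}\label{lem:big}
Suppose that $L$ is nef, and big on an irreducible component $V$ of $X$. Then some positive power of $L$ has a section $\sigma$ with $X_\sigma$ affine and non-empty.
\end{lemma}
\begin{proof}
Choose a non-empty affine open subset $O\subseteq X$ contained in $V$. Let $\mcI$ be a power of the ideal of $X\setminus O$, high enough to be supported on $V$. Let $\mcN$ be the nilradical of $\mcO_X$, let $\mfp$ be the generic point of the image of $V$ in $\Spec R$, and let $d$ be the dimension of the fibre $V_{\mfp}$.

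A coherent sheaf $\mcG$ supported on $V$ is killed by a power of $\mfp$. Applying asymptotic Riemann--Roch to the sheaves $\mfp^j\mcG/\mfp^{j+1}\mcG$ gives
\[
\operatorname{length}_{R_{\mfp}}H^0(X,\mcG\otimes L^m)_{\mfp}=\ell(\mcG)\,(L^d\cdot V_{\mfp})\,m^d/d!+O(m^{d-1}),
\]
where $\ell(\mcG)$ is the length of $\mcG$ at the generic point of $V$. We have $\ell(\mcI)=\ell(\mcI\cap\mcN)+1$. Hence $\mcI\otimes L^m$ has a non-nilpotent section $\sigma$ for $m\gg0$, and $X_\sigma=O_\sigma$ is affine.
\end{proof}

\subsection{Thickenings}

The following observation is taken from \cite[Subsection 1.2]{Wit1}.

\begin{lemma}\label{lem:thick}
Suppose that $n\mcO_X=0$ for an integer $n\geq1$. Then every section of $L^m$ on $X_{\red}$ has a power which extends to $X$. In particular, $\mbB(L)=\mbB(L|_{X_{\red}})$.
\end{lemma}
\begin{proof}
Suppose that the nilradical satisfies $\mcN^{j+1}=0$, and put $q=n\cdot j!$. Then $n$ divides $\binom qi=\frac qi\binom{q-1}{i-1}$ for $1\leq i\leq j$. Thus $(x+y)^q=x^q$ for all local sections $x$ of $\mcO_X$ and $y$ of $\mcN$. So the $q$-th powers of local lifts of a section glue.
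\end{proof}

\section{Descending nef line bundles}

This section is devoted to the following result.

\begin{proposition}\label{prop:descent}
Let $L$ be nef, let $\sigma\in H^0(X,L^e)$ be semi-affine, and put $U=X_\sigma$. Then there exist proper $R$-morphisms
\[
X\xleftarrow{\ \mu\ }X'\xrightarrow{\ h\ }Z,
\]
a nef line bundle $M$ on $Z$, a section $\tau\in H^0(Z,M)$, and an integer $r\geq1$, such that
\begin{enumerate}
\item $\mu$ is an isomorphism over $U$,
\item $Z$ is projective over $R$ and $Z_\tau$ is affine,
\item there is an isomorphism $\mu^*L^{er}\simeq h^*M$ sending $\mu^*\sigma^r$ to $h^*\tau$.
\end{enumerate}
\end{proposition}

\subsection{Models and valuations}

Let $U$ be a separated $R$-scheme of finite type. A \emph{model} of $U$ is a proper $R$-scheme $Y$ containing $U$ as the complement of an effective Cartier divisor. We call $Y\setminus U$ the \emph{boundary}. Note that $U$ is schematically dense in $Y$. Closures below are always schematic closures.

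A \emph{valuation} $v$ of $U$ consists of an $R$-algebra $\mcO_v$ which is a valuation ring, with fraction field $K_v$, and an $R$-morphism $\Spec K_v\to U$. It extends uniquely to $\Spec\mcO_v\to Y$, and the image of the closed point is its \emph{centre} on $Y$. If $F$ is a Cartier divisor defined near the centre and supported on the boundary, then $v(F)$ denotes the value of a local equation of $F$.

\begin{lemma}\label{lem:integral}
Let $j\colon U\hookrightarrow Y$ be a model, let $O\subseteq Y$ be open, and let $f$ be an invertible function on $O\cap U$. The following are equivalent.
\begin{enumerate}
\item $f$ is a section over $O$ of the integral closure of $\mcO_Y$ in $j_*\mcO_U$.
\item $v(f)\geq0$ for all valuations of $U$ with centre in $O$.
\item $v(f)\geq0$ for all such valuations for which $\mcO_v$ is a discrete valuation ring.
\end{enumerate}
Moreover, given finitely many such pairs $(O,f)$, there is a model finite over $Y$ on which each $f$ is regular on the preimage of $O$.
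\end{lemma}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3). To show that (3) implies (1), we may assume that $O=\Spec A$ and $O\cap U=\Spec A[1/t]$ for a non-zero-divisor $t$. Suppose that $f$ is not integral over $A$. Then $f^{-1}$ is not a unit in the Noetherian ring $A_1=A[f^{-1}]\subseteq A[1/t]$. Choose a maximal ideal $\mathfrak n\ni f^{-1}$ of $A_1$ and a minimal prime $\mathfrak q\subseteq\mathfrak n$. Neither $t$ nor $f^{-1}$ lies in $\mathfrak q$, since both are non-zero-divisors. Thus $(A_1/\mathfrak q)_{\mathfrak n}$ is a Noetherian local domain which is not a field, so it is dominated by a discrete valuation ring (\cite[Tag 00PH]{Stacks}). This gives a valuation of $U$ with $v(f)<0$.

The integral closure is quasi-coherent, and hence is the filtered union of its coherent subalgebras. One of these contains all the given sections, and its relative spectrum is the required model.
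\end{proof}

We also need a version of the negativity lemma.

\begin{lemma}\label{lem:negativity}
Let $\Lambda$ be a discrete valuation ring with fraction field $K$, and let $Y$ be a proper $\Lambda$-scheme with $Y_K$ geometrically connected. Let $N$ be a nef line bundle on $Y$, with a section $\rho$ which vanishes nowhere on $Y_K$. Then the order of vanishing of $y^*\rho$ is the same for all $y\in Y(\Lambda)$.
\end{lemma}
\begin{proof}
We may assume that $\Lambda$ is complete. Every $y\in Y(\overline K)$ extends to the valuation ring of $\overline K$, so the order of $y^*\rho$ defines a function $\varphi\colon Y(\overline K)\to\mbQ$. As $Y_K$ is connected, it suffices to show that $\varphi$ is constant on each irreducible component. We replace $Y$ by the normalisation of the closure of a component. Then $Y$ is normal, integral, and flat over $\Lambda$. Its closed fibre $Y_0$ is connected because $\Lambda$ is complete.

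Let $a/b$, with $b>0$, be the smallest rational number for which the Cartier divisor $G=aY_0-b\operatorname{div}(\rho)$ is effective. Its support is a union of components of $Y_0$, but not of all of them. If $G\neq0$, then by connectedness there is a curve $C\subseteq Y_0$ which meets $\Supp G$ without being contained in it. This gives
\[
0<G\cdot C=-b\,N\cdot C\leq0,
\]
which is absurd. Hence $G=0$, and $\varphi$ is constant with value $a/b$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:descent}}

We may assume that $U\neq\emptyset$. Let $g\colon U\to Z_0=\Spec H^0(U,\mcO_U)$ be the natural morphism. Embed $Z_0$ in $\mbA^N_R$, let $Z_1$ be its closure in $\mbP^N_R$, and let $B\subseteq Z_1$ be the divisor at infinity. Let $Y$ be the closure of the graph of $g$ in $X\times_RZ_1$.

The graph is closed in $U\times_RZ_1$. Since $g$ is proper, it is also closed in $X\times_RZ_0$. Therefore the preimages in $Y$ of $U\subseteq X$ and of $Z_0\subseteq Z_1$ are both equal to $U$. So $Y$ is a model of $U$, and $\sigma$ defines a nef effective Cartier divisor $D$ on $Y$ with support $Y\setminus U$. We use the same letter for its pullbacks to other models.

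A valuation $w$ of $U$ \emph{lies over} a valuation $v$ of $Z_0$ if we are given an injective local homomorphism $\mcO_v\to\mcO_w$ compatible with $g$. The value group of $v$ is then a subgroup of that of $w$. Every $v$ has some $w$ lying over it with $K_w/K_v$ finite. Indeed, take a closed point of the non-empty scheme $U\times_{Z_0}\Spec K_v$, and extend $v$ to its residue field.

\medskip\noindent\textbf{Step 1.} \emph{Let $w_1$ and $w_2$ lie over $v$. If $r\,w_1(D)=v(a)$ for some $r\geq1$ and $a\in K_v^\times$, then $r\,w_2(D)=v(a)$.}

\smallskip
The ring $\mcO_{w_1}\otimes_{\mcO_v}\mcO_{w_2}$ is flat over both factors, and has a prime lying over both maximal ideals. Localise at this prime, divide by a minimal prime, and dominate the result by a valuation ring. Both $\mcO_{w_i}$ map to this ring by injective local homomorphisms. So we may assume that $\mcO_{w_1}=\mcO_{w_2}$, and that $w=(w_1,w_2)$ is a valuation of $U_2=U\times_{Z_0}U$.

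The closure of $U_2$ in $Y\times_{Z_1}Y$ is a model of $U_2$. On it, $F=p_1^*D-p_2^*D$ is a Cartier divisor supported on the boundary, and we have to show that $w(F)=0$. If $\mcO_w$ is a discrete valuation ring, this follows from Lemma \ref{lem:negativity} applied to $Y\times_{Z_1}\Spec\mcO_w$, because the fibres of $g$ are geometrically connected. The general case follows by applying Lemma \ref{lem:integral} to the local equations of $F$ and to their inverses.

\medskip\noindent\textbf{Step 2.} \emph{We attach valuations to points of a Riemann--Zariski space.}

\smallskip
The projective models $Z_i$ of $Z_0$ dominating $Z_1$ form a cofiltered system with surjective transition maps. This system is closed under blowing up subschemes supported on the boundary. Put $\mathfrak Z=\varprojlim|Z_i|$. Recall that a cofiltered limit of Noetherian schemes, taken in topological spaces, is quasi-compact, and is non-empty if all the schemes are (\cite[Section 0A2U]{Stacks}). Thus $\mathfrak Z$ is quasi-compact and surjects onto every $Z_i$.

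Let $z=(z_i)\in\mathfrak Z$ with $z_1\in B$, and let $t$ be an equation of $B$ near $z_1$. In the local ring $A=\varinjlim\mcO_{Z_i,z_i}$, the element $t$ is neither a zero divisor nor a unit. Every finitely generated ideal of $A$ containing some $t^n$ is principal. Indeed, it comes from an ideal sheaf on some $Z_i$ containing $\mcO(-nB)$, which we can blow up.

In a local ring, if $(x,y)$ is principal then one of $x,y$ divides the other. It follows that the complement of $J=\bigcap_nt^nA$ consists precisely of the divisors of powers of $t$. This set is multiplicatively closed, and totally ordered by divisibility. Hence $A/J$ is a valuation ring in which $t\neq0$. It defines a valuation $v_z$ of $Z_0$.

\medskip\noindent\textbf{Step 3.} \emph{For every $z\in\mathfrak Z$ there are an index $i$, an open neighbourhood $O\subseteq Z_i$ of $z_i$, an integer $r\geq1$, and a regular function $a$ on $O$, invertible on $O\cap Z_0$, such that}
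\begin{equation}\label{eq:local}
r\,w(D)=w(a)\quad\text{for all valuations $w$ of $U$ whose centre on $Z_i$ is in $O$.}
\end{equation}

If $z_1\in Z_0$, take $O=Z_0$ and $a=1$. Otherwise we use the notation of Step 2. Choose $w_1$ lying over $v_z$ with finite field extension. The value group of $v_z$ has finite index in that of $w_1$, and $w_1(D)\geq0$. So $r\,w_1(D)=v_z(a)$ for some $r\geq1$ and $a\in A\setminus J$. Since $a$ divides a power of $t$, it is represented by a function on a neighbourhood $O$ of some $z_i$ which is invertible on $O\cap Z_0$. By Step 1,
\begin{equation}\label{eq:fibre}
r\,w(D)=w(a)\quad\text{for all $w$ lying over $v_z$.}
\end{equation}
We show that \eqref{eq:local} holds after passing to a higher model and shrinking $O$.

Put $U_O=g^{-1}(O\cap Z_0)$. Take the closure of $U_O$ in $Y\times_{Z_1}O$, and let $Y'$ be its blow-up in the ideal $\mcO(-rD)+(a)$. Let $T\subseteq Y'$ be the support of the Cartier divisor $rD-\operatorname{div}(a)$. At each point of $Y'$, either a local equation of this divisor or its inverse is regular. Hence a valuation $w$ with centre over $O$ satisfies $r\,w(D)=w(a)$ if and only if its centre on $Y'$ is not in $T$.

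For $Z_j$ dominating $Z_i$, let $O_j\subseteq Z_j$ be the preimage of $O$. Let $Y'_j$ be the closure of $U_O$ in $Y'\times_OO_j$, and let $T_j\subseteq Y_j'$ be the preimage of $T$. The morphism $Y'_j\to O_j$ is proper. If for some $j$ the image of $T_j$ does not contain $z_j$, then the complement of this image in $O_j$ is the required neighbourhood.

Suppose instead that the fibres of all the $T_j$ over $z_j$ are non-empty. Then we can choose a compatible system of points $y_j$ in these fibres. We get a local homomorphism $A\to A'=\varinjlim\mcO_{Y'_j,y_j}$, and $t$ is a non-zero-divisor in $A'$. Choose a prime $\mathfrak q\subseteq A'$ not containing $t$, and a valuation ring $\Lambda$ dominating $A'/\mathfrak q$. Then
\[
\mcO_w=\Lambda\Big/\bigcap_nt^n\Lambda
\]
is a valuation ring in which $t\neq0$. It defines a valuation $w$ of $U$ whose centre on $Y'$ is $y_i\in T$. The local homomorphism $A\to\mcO_w$ kills $J$, and it kills no divisor of a power of $t$. So its kernel is $J$, and $w$ lies over $v_z$. This contradicts \eqref{eq:fibre}.

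\medskip\noindent\textbf{Step 4.} \emph{We glue the local equations.}

\smallskip
Since $\mathfrak Z$ is quasi-compact and surjects onto every model, there is a single $Z_i$ with a finite open cover $\{O_\alpha\}$ and functions $a_\alpha$ satisfying \eqref{eq:local}. After replacing the $a_\alpha$ by powers, we may use the same $r$ for all $\alpha$.

Every valuation $v$ of $Z_0$ has a valuation of $U$ lying over it. Hence $v(a_\alpha/a_\beta)=0$ whenever $v$ has centre in $O_\alpha\cap O_\beta$. By Lemma \ref{lem:integral}, all the ratios $a_\alpha/a_\beta$ become regular on a model $Z$ which is finite over $Z_i$, and so projective. The $a_\alpha$ then define an effective Cartier divisor $E$ on $Z$ supported on the boundary.

On the closure of $U$ in $Y\times_RZ$, the difference between $rD$ and the pullback of $E$ has value zero at every valuation of $U$. Apply Lemma \ref{lem:integral} to its local equations and their inverses. We obtain a model $X'$ of $U$, with morphisms $\mu\colon X'\to X$ and $h\colon X'\to Z$, such that $rD=h^*E$. The morphism $h$ is proper and its image contains $Z_0$, so it is surjective. Therefore $E$ is nef, and $Z\setminus\Supp E=Z_0$. We take $M=\mcO_Z(E)$ with its canonical section $\tau$. \qed

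\section{Lifting sections}

For a coherent sheaf $\mcF$, put $H^i_*(X,\mcF)=\bigoplus_{m\geq0}H^i(X,\mcF\otimes L^m)$. Any section $\sigma$ of a non-negative power of $L$ acts on this module. We say that a module has \emph{bounded $\sigma$-torsion} if a single power of $\sigma$ kills every element which is killed by some power of $\sigma$.

\begin{proposition}\label{prop:torsion}
If $L$ is nef and $\sigma\in H^0(X,L^e)$ is semi-affine, then $H^i_*(X,\mcF)$ has bounded $\sigma$-torsion for every coherent sheaf $\mcF$ and every $i$.
\end{proposition}
\begin{proof}
We use the notation of Proposition \ref{prop:descent}. After replacing $(L,\sigma,\mcF)$ by $(L^{er},\sigma^r,\bigoplus_{0\leq j<er}\mcF\otimes L^j)$, we may assume that $e=r=1$. We define $H^i_*$ on $X'$ and on $Z$ using $\mu^*L$ and $M$, and we let $\sigma$ act on the latter through $\tau$. Call a module \emph{negligible} if it is killed by a power of $\sigma$.

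First we show that $H^i_*(Z,\mcG)$ is negligible for $\mcG$ coherent and $i>0$. By Fujita vanishing, there is an ample line bundle $H$, generated by sections $b_1,\dots,b_n$, such that $H^i(Z,\mcG\otimes H\otimes M^m)=0$ for all $m\geq0$. As $Z_\tau$ is affine, we can write $1=\sum a_jb_j$ with $a_j\in H^0(Z_\tau,H^{-1})$. Clearing denominators gives
\[
\tau^c=\sum\tilde a_jb_j,\qquad\tilde a_j\in H^0(Z,H^{-1}\otimes M^c),
\]
for some $c$. Each $b_j$ kills $H^i(Z,\mcG\otimes M^m)$, and hence so does $\tau^c$.

Now consider the natural maps
\[
H^i_*(X,\mcF)\xrightarrow{\ \alpha\ }H^i_*(X',\mu^*\mcF)\xrightarrow{\ \beta\ }H^0_*(Z,R^ih_*\mu^*\mcF).
\]
The cone of $\mcF\to R\mu_*\mu^*\mcF$ has finitely many non-zero cohomology sheaves. They are coherent and supported on $V(\sigma)$, so they are killed by a power of $\sigma$. By the hypercohomology spectral sequence, $\ker\alpha$ is negligible. By the Leray spectral sequence, $\ker\beta$ has a finite filtration by subquotients of the modules $H^j_*(Z,R^{i-j}h_*\mu^*\mcF)$ with $j>0$. So it is negligible as well.

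Finally, the target of $\beta$ has bounded torsion, because the $\tau$-power torsion subsheaf of a coherent sheaf is killed by a fixed power of $\tau$. The proposition follows.
\end{proof}

\begin{lemma}\label{lem:obstruction}
Let $L$ be arbitrary and let $\sigma\in H^0(X,L^e)$ with $e\geq0$. Let $\mcT\subseteq\mcO_X$ be the $\sigma$-power torsion ideal, choose $b\geq1$ with $\sigma^b\mcT=0$, and put $\mcF=\mcO_X/\mcT$. Let $k=b+c$ with $c\geq0$, and let $m\geq ke$. Assume that $\sigma^c$ kills all $\sigma$-power torsion elements of $H^1(X,\mcF\otimes L^{m-ke})$. Then every section of $L^m$ on $V(\sigma)$ which extends to $V(\sigma^k)$ extends to $X$.
\end{lemma}
\begin{proof}
For $j\geq b$ we have an exact sequence
\[
0\to\mcF\otimes L^{m-je}\xrightarrow{\ \sigma^j\ }L^m\to L^m|_{V(\sigma^j)}\to0.
\]
Denote its connecting homomorphism by $\delta_j$, and let $u\in H^0(V(\sigma^k),L^m)$. The class $\delta_k(u)$ maps to zero in $H^1(X,L^m)$, and hence also in $H^1(X,\mcF\otimes L^m)$. This means that it is killed by $\sigma^k$, and so by $\sigma^c$. Therefore $\delta_b(u|_{V(\sigma^b)})=\sigma^c\delta_k(u)=0$, and $u|_{V(\sigma^b)}$ extends to $X$.
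\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
By Proposition \ref{prop:torsion}, one value of $c$ satisfies the assumption of Lemma \ref{lem:obstruction} for all $m\geq(b+c)e$. This proves the first assertion. It follows that $\mbB(L)\cap V(\sigma)=\mbB(L|_{V(\sigma^k)})$, and $\mbB(L)\subseteq V(\sigma)$ by definition.
\end{proof}

\begin{corollary}\label{cor:core}
If $L$ is nef, then there is a closed subscheme $W\subseteq X$ such that $\mbB(L)=\mbB(L|_W)$ and all semi-affine sections of $L|_W$ are nilpotent. Its support is contained in $\mbE(L)$.
\end{corollary}
\begin{proof}
Take $W$ minimal among the closed subschemes with $\mbB(L|_W)=\mbB(L)$. By Theorem \ref{thm:lift}, it carries no non-nilpotent semi-affine section. By Lemma \ref{lem:big}, $L$ is big on no irreducible component of $W$.
\end{proof}

\section{Infinitesimal neighbourhoods in characteristic zero}

In characteristic zero there is a second lifting theorem, with no assumption on $X_\sigma$. It is based on the following chain condition.

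\begin{lemma}\label{lem:chain}
Let $A_1\leftarrow A_2\leftarrow\cdots$ be finite homomorphisms of Noetherian rings which induce bijections on spectra and isomorphisms on residue fields. Let $H$ be a finite $A_1$-module. Let $B_1\subseteq B_2\subseteq\cdots\subseteq H$ be a chain in which $B_k$ is an $A_k$-submodule. Then the chain is stationary.
\end{lemma}
\begin{proof}
We identify all the spectra with one Noetherian topological space. Let $x$ be a point of it, and let $l\geq k$. There is only one prime of $A_k$ over $x\in\Spec A_l$, so $A_k\otimes_{A_l}(A_l)_x=(A_k)_x$. Thus the localisation at $x$ of an $A_k$-module does not change when it is regarded as an $A_l$-module. Its length does not change either, since the residue fields agree.

We argue by Noetherian induction on $\Supp H$. Assume that $H\neq0$, and let $x$ be a generic point of $\Supp H$. The lengths of the $(B_k)_x$ are non-decreasing, and are bounded by the finite length of $H_x$. So there is $k_0$ such that $(B_k)_x=(B_{k_0})_x$ for all $k\geq k_0$. Put
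\[
H'=\ker\bigl(H/B_{k_0}\to(H/B_{k_0})_x\bigr).
\]
This is a finite $A_{k_0}$-module with support in $\Supp H\setminus\{x\}$, and it contains $B_k/B_{k_0}$ for all $k\geq k_0$. The induction hypothesis applies to this chain in $H'$.
\end{proof}

\begin{theorem}\label{thm:formal}
Let $R$ be a Noetherian $\mbQ$-algebra, let $L$ be any line bundle on $X$, and let $\sigma\in H^0(X,L^e)$ with $e\geq0$. If $L|_{V(\sigma^k)}$ is semiample for all $k\geq1$, then $\mbB(L)\cap V(\sigma)=\emptyset$.
\end{theorem}
\begin{proof}
After replacing $\sigma$ by a power, we may assume that $\sigma$ kills the $\sigma$-power torsion of $\mcO_X$. Regard $\sigma$ as a function on $C=\Spec_X\bigoplus_{m\geq0}L^m$. Let $C_k\subseteq C$ be the zero scheme of $\sigma^k$, and put $A_k=H^0(C_k,\mcO_{C_k})$. The sheaf $\mcO_{C_k}$ is graded. Its part of degree $m$ is $L^m$ for $m<ke$, and $L^m|_{V(\sigma^k)}$ for $m\geq ke$.

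\medskip\noindent\textbf{Step 1.} \emph{Each $C_k$ is semi-affine, and the rings $A_k$ satisfy the assumptions of Lemma \ref{lem:chain}.}

\smallskip
Choose $r>ke$ such that $L^r|_{V(\sigma^k)}$ is generated by global sections $u_1,\dots,u_N$. These are functions on $C_k$, and $\mcO_{C_k}$ is generated over $\mcO_X[u_1,\dots,u_N]$ by its parts of degree less than $2r$. Hence $C_k$ is finite over $\mbA^N_X$, and so proper over $\mbA^N_R$.

It follows that $A_k$ is Noetherian, and finite over $A_{k+1}$. Each geometric fibre of $\Spec A_k\to\Spec A_{k+1}$ is the image of the corresponding geometric fibre of $C_k\to\Spec A_{k+1}$. The latter is non-empty and connected, because $C_{k+1}$ is a thickening of $C_k$. So the former is a single point. Thus $\Spec A_k\to\Spec A_{k+1}$ is bijective with purely inseparable residue field extensions. In characteristic zero these extensions are trivial.

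\medskip\noindent\textbf{Step 2.} \emph{The image of $A_k\to A_1$ is independent of $k\gg0$.}

\smallskip
Put $\mcG=\sigma\mcO_C/\sigma^2\mcO_C$. Then $H=H^1(C_1,\mcG)$ is a finite $A_1$-module. By our choice of $\sigma$, for $k\geq1$ we have exact sequences
\[
0\to\mcG\xrightarrow{\ \sigma^{k-1}\ }\mcO_{C_{k+1}}\to\mcO_{C_k}\to0.
\]
Their connecting maps $\partial_k\colon A_k\to H$ are $A_{k+1}$-linear. Multiplication by $\sigma$ on the second and third terms, together with the identity of $\mcG$, maps the $k$-th sequence to the $(k+1)$-st. Therefore $\partial_{k+1}(\sigma u)=\partial_k(u)$ for $u\in A_k$.

The images $B_k=\partial_k(A_k)$ thus form an increasing chain, and $B_k$ is an $A_{k+1}$-submodule of $H$. By Lemma \ref{lem:chain}, applied to $A_2\leftarrow A_3\leftarrow\cdots$, there is $k_0$ such that $B_k=B_{k+1}$ for all $k\geq k_0$.

Let $k\geq k_0$ and $u\in A_{k+1}$. Choose $u'\in A_k$ with $\partial_k(u')=\partial_{k+1}(u)$. Then $u-\sigma u'$ lifts to $A_{k+2}$, and has the same image in $A_1$ as $u$. So the image of $A_k\to A_1$ is the same for all $k>k_0$.

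\medskip\noindent\textbf{Step 3.} \emph{We lift sections to $X$.}

\smallskip
Choose $m>(k_0+1)e$ such that $L^m$ is globally generated on $V(\sigma^{k_0+1})$. Let $u$ be the restriction to $V(\sigma)$ of a section of $L^m|_{V(\sigma^{k_0+1})}$. It suffices to extend $u$ to $X$. By Step 2, $u$ lifts to the part of degree $m$ of $A_k$ for every $k$.

If $e>0$, this part equals $H^0(X,L^m)$ as soon as $ke>m$, and we are done. If $e=0$, then $u$ extends to every $V(\sigma^k)$. In this case the module $H^1(X,\mcF\otimes L^m)$ of Lemma \ref{lem:obstruction} is finite over the Noetherian ring $H^0(X,\mcO_X)$, so it has bounded $\sigma$-torsion. That lemma shows that $u$ extends to $X$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Characteristic zero}

\begin{proposition}\label{prop:zero}
Let $X$ be proper over a Noetherian $\mbQ$-scheme $S$, and let $L$ be a line bundle which is not semiample over $S$. Then there is a non-empty closed subscheme $W\subseteq X$, supported in the fibre over a closed point, on which all sections of positive powers of $L$ are nilpotent.
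\end{proposition}
\begin{proof}
The image of $\mbB(L)$ in $S$ is closed and non-empty, so it contains a closed point $s$. We may replace $S$ by the spectrum of the local ring $(R,\mathfrak m)$ at $s$, because the schemes $X\otimes R/\mathfrak m^k$ are closed in the original $X$. Let $W$ be minimal among the closed subschemes on which $L$ is not semiample.

Let $\sigma\in H^0(W,L^e)$ be non-nilpotent, with $e\geq0$. Each $V(\sigma^k)$ is strictly smaller than $W$, so Theorem \ref{thm:formal} gives $\mbB(L|_W)\cap V(\sigma)=\emptyset$. For $e\geq1$ this is impossible, as $\emptyset\neq\mbB(L|_W)\subseteq V(\sigma)$. It is also impossible if $e=0$ and $\sigma$ comes from $\mathfrak m$, as $\mbB(L|_W)$ meets the closed fibre. So all sections of positive powers of $L$, and all elements of $\mathfrak m$, are nilpotent on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Condition (1) clearly implies the others. If it fails, take $W$ as in Proposition \ref{prop:zero}. Then $L|_W$ is not semiample, and $W$ is supported both in $\mbB(L)$ and in a fibre over a closed point. So (2), (3), and (4) fail.
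\end{proof}

\subsection{Positive characteristic}

\begin{proposition}\label{prop:positive}
Let $X$ be proper over a field of positive characteristic, and let $L$ be nef. Assume that for every algebraically closed extension field $K$, and every non-empty connected reduced closed subscheme $W\subseteq X_K$, either $L|_W$ is torsion or $\kappa(L|_W)\geq1$. Then $L$ is semiample.
\end{proposition}
\begin{proof}
For a closed subscheme $W\subseteq X_K$, let $n_j$ be the number of its irreducible components of dimension $j$. Call $(n_{\dim X},\dots,n_0)$ the \emph{size} of $W$. Sizes are well-ordered lexicographically. The size is unchanged by enlarging $K$, and it drops on passing to a strictly smaller closed subset.

Suppose that $L$ is not semiample. Among all pairs $(K,W)$ for which $L|_W$ is not semiample, choose one of minimal size. Then $W$ is connected, and by Lemma \ref{lem:thick} we may assume that it is reduced. As $L|_W$ is not torsion, there are $\sigma_0,\sigma_1\in H^0(W,L^m)$, with $m\geq1$, such that $\sigma_0/\sigma_1\colon W_{\sigma_1}\to\mbA^1_K$ is dominant. Consider the pencil
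\[
P=V(\sigma_0-\lambda\sigma_1)\subseteq W\times\Spec K[\lambda].
\]
Its geometric generic fibre over $\Spec K[\lambda]$ is a closed subscheme of $W\otimes_K\overline{K(\lambda)}$ which contains none of the $K$-points of $W_{\sigma_1}$. So this fibre has smaller size, and $L$ is semiample on it. Hence the pullback of $L$ to $P$ is semiample over $K[\lambda,1/q]$ for some non-zero polynomial $q$.

By Lemma \ref{lem:semiaffine}(1), the open subscheme of $P$ on which $\sigma_1\neq0$ and $q(\lambda)\neq0$ is semi-affine over $K[\lambda,1/q]$, and so over $K$. Projection to $W$ identifies it with $W_\sigma$, where
\[
\sigma=\sigma_1^{\deg q+1}\,q(\sigma_0/\sigma_1)\in H^0\bigl(W,L^{m(\deg q+1)}\bigr).
\]
It is non-empty because $\sigma_0/\sigma_1$ is dominant. By Theorem \ref{thm:lift}, we have $\mbB(L|_W)=\mbB(L|_{V(\sigma^k)})$ for some $k$. The right-hand side is empty by minimality, which is a contradiction.
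\end{proof}

\subsection{Mixed characteristic}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $L$ is semiample. Then (a) is clear. In (b), a power of $L|_W$ defines a morphism from $W$ to a projective space. Its image is either a point, in which case $L|_W$ is torsion, or of positive dimension, in which case $\kappa(L|_W)\geq1$.

Conversely, assume (a) and (b). We first show that $L|_{X_{\mbQ}}$ is semiample over $S_{\mbQ}$. If not, let $W$ be the subscheme given by Proposition \ref{prop:zero}, lying over a closed point $s\in S_{\mbQ}$. By Lemma \ref{lem:big}, $L$ is big on no component of $W$. So $W$ is supported in $\mbE_s$, contradicting (a). Next, by (b) and Proposition \ref{prop:positive}, $L|_{\mbE_s}$ is semiample for every point $s$ of positive residue characteristic.

We may now assume that $S=\Spec R$. Let $W$ be as in Corollary \ref{cor:core}. It suffices to show that $W$ is empty. Suppose not, let $\mfp$ be a generic point of its image in $S$, and put $W'=W\otimes_RR_{\mfp}$. This scheme is non-empty and is supported in the fibre over $\mfp$. By Lemma \ref{lem:semiaffine}(2), it carries no non-nilpotent semi-affine section. Hence $L|_{W'}$ is not semiample by Lemma \ref{lem:semiaffine}(1), and $W'$ is supported in $\mbE_{\mfp}$ by Lemma \ref{lem:big}.

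Since $L|_{X_{\mbQ}}$ is semiample, $\mfp$ must have residue characteristic $p>0$. Then $L$ is semiample on $W'_{\red}\subseteq\mbE_{\mfp}$, and $p$ is nilpotent on $W'$. By Lemma \ref{lem:thick}, $L|_{W'}$ is semiample, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:special}]
(1) Choose an integer $n\geq1$ divisible by $p$, and sections $\sigma_1,\dots,\sigma_N\in H^0(X,L^e)$, with $e\geq1$, which generate $L^e$ on $X[1/n]$. The sections $n\sigma_j$ are semi-affine by Lemma \ref{lem:semiaffine}(1). Their common zero set is $V(n)$. Define $W_0=X$ and
\[
W_j=W_{j-1}\cap V\bigl((n\sigma_j)^{k_j}\bigr),
\]
where $k_j$ is given by Theorem \ref{thm:lift} applied on $W_{j-1}$. Then for $m\gg0$, every section of $L^m$ on $W_N$ agrees on $(W_N)_{\red}$ with a section on $X$.

The scheme $(W_N)_{\red}$ is the disjoint union of the $(X_{\mbF_q})_{\red}$ over the primes $q\mid n$. Given a section $u$ on $X_{\mbF_p}$, restrict it to the reduction and extend it by zero to $(W_N)_{\red}$. By Lemma \ref{lem:thick}, arbitrarily high powers of the result extend to $W_N$. So there are $a\geq1$ and a section $\tilde u$ on $X$ such that $\tilde u|_{X_{\mbF_p}}-u^a$ is nilpotent. For $b\gg0$, the section $\tilde u^{p^b}$ extends $u^{ap^b}$.

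(2) The set $\mbB(L)$ is disjoint from $X_{\mbQ}$. By (1), we have $\mbB(L)\cap X_{\mbF_p}=\mbB(L|_{X_{\mbF_p}})$. The latter equals $\mbB(L|_{E_p})$, by Corollary \ref{cor:core} applied to $X_{\mbF_p}$ together with Lemma \ref{lem:thick}.
\end{proof}

\subsection{Optimality}\label{ss:examples}

The following known examples show that the conditions of Theorem \ref{thm:main} cannot be relaxed in the ways listed in the introduction.

\begin{example}[Nonvanishing is not enough in (b)]
Totaro \cite{Totaro} constructed a smooth curve $C$ on a smooth projective surface $X$ over $\overline{\mbF}_p$ such that $C^2=0$ and $L=\mcO_X(C)$ is not semiample. The line bundle $L|_C$ is torsion, so $L$ is semiample on every thickening of $C$ by Lemma \ref{lem:thick}. For any extension field $K$, a non-empty closed subscheme $W\subseteq X_K$ is either supported on $C_K$, or the canonical section of $L$ is non-nilpotent on it. In both cases $\kappa(L|_W)\geq0$. Thus the analogues of conditions (2) and (3) of Theorem \ref{thm:zero} do not imply semiampleness in positive characteristic.
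\end{example}

\begin{example}[Non-closed points are needed in (b)]
Let $E$ be an elliptic curve over $\overline{\mbF}_p$, and let $L$ be the Poincar\'e bundle on $E\times E\to E$. It is torsion on every infinitesimal neighbourhood of every closed fibre, but not on the generic fibre.
\end{example}

\begin{example}[Non-reduced subschemes are needed in (a)]
Let $E$ be a complex elliptic curve, and let $L$ be a non-trivial deformation of $\mcO_E$ to $E\times\Spec\mathbb C[\epsilon]/(\epsilon^2)$. It is trivial on every reduced closed subscheme. It is numerically trivial but not torsion, so it is not semiample.
\end{example}

\begin{example}[Reducible subschemes are needed]
Glue two copies of $\mbP^1$ at two points. Let $L$ be a line bundle of degree zero on both components whose gluing parameter is not a root of unity. It is trivial on every irreducible closed subscheme, but it is not semiample.
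\end{example}

\end{document}
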